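\documentclass[aps,twocolumn,prb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rec}{\mathcal{R}}
\newcommand{\risk}{\mathcal{E}}

\begin{document}

\title{Optimal Prediction of Entanglement from Spacetime Windows of Monitored Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement of a monitored quantum trajectory depends on its whole history, so it is natural to ask how much of it the most recent data reveal. Graph neural networks have been found numerically to predict the half-chain entropy better as their receptive field grows. We determine the best accuracy available to any predictor that sees the last $\ell$ layers of a Haar-random circuit on $N$ qubits, in the steady state and at every measurement rate. Replacing all gates, measurement locations and outcomes in these layers by those of an independent trajectory with the same rate increases the mean absolute error by at most $2\ell\log2$, uniformly in $N$. For predictors that read the measurement record, the optimal mean-square error equals a depth-independent term plus the error of a coin-tossing problem with $N\ell$ tosses, up to an explicit remainder. It is attained, within that remainder, by counting measurements. No architecture has a worst-case error in the entropy density smaller than order $(N\ell)^{-1/2}$ for $\ell\ll N$, and in the minimal-cut model the excess error has exactly this order at moderate depths. At large $N$, a deeper receptive field therefore helps to leading order only by sampling the measurement rate more precisely.
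\end{abstract}

\maketitle

\section{Introduction}

How much local data can reveal about nonlocal quantum correlations is a basic question in many-body physics. Monitored circuits make it concrete. Random gates compete with projective measurements, and the entanglement of the resulting trajectories changes from a volume law to an area law as the measurement rate $p$ increases~\cite{Li2018,Skinner2019,Chan2019}. Every run also leaves a classical record. One would like to know which part of that record, if any, determines the entanglement of the final state.

Learning methods have been applied to such records to decode reference qubits, infer conserved charges and distinguish phases~\cite{Dehghani2023,Barratt2022,Ippoliti2024,Kim2025,Yu2026}. Cross-correlations with a classical simulation give bounds on the mean entanglement~\cite{Garratt2024,McGinley2024}, and an observer with no simulation cannot efficiently see beyond the averaged state~\cite{McGinley2024}. These results do not give the error of a supervised predictor on an individual trajectory. That problem was posed by Vahedi and Kettemann~\cite{VK}, who trained graph neural networks (GNNs) to predict the half-chain entropy from local records of up to $24$ qubits. They found that different architectures perform alike at equal effective spacetime scale $\ell_{\rm eff}$, with an error roughly proportional to $\ell_{\rm eff}^{-0.35}$ at $N=14$ and $p=0.2$. They concluded that the information needed to reconstruct entanglement is organized in spacetime scales. Experiments of this kind leave open whether the networks are optimal, what they learn, and what happens at large $N$.

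In this work we answer these questions for the same circuits, and for all architectures with a given temporal range. The method has two steps. A teleportation argument shows that no realization of the last $\ell$ layers can raise the expected entropy by more than the operator entanglement of those layers. In the steady state the mean entropy does not change, so they cannot often lower it by much either. We use no replica limit and no assumption about the phase. The balance between entropy gained from gates and lost to measurements was exploited for mean entropies by Chan \emph{et al.}~\cite{Chan2019}, and gate teleportation is due to Refs.~\cite{Gottesman1999,Cirac2001}. What is new here is a bound for each realization of the data, and its consequences for prediction.

We find that the last $\ell$ layers of a trajectory are worth no more than those of an unrelated trajectory, up to an error of order $\ell$ (Theorem~\ref{thm:shuffle}). We then obtain the optimal mean-square error, together with an explicit predictor that attains it up to a controlled remainder (Theorem~\ref{thm:risk}). Finally we bound the decay of the error with $\ell$ (Theorem~\ref{thm:minimax}). These three theorems are unconditional. Further hypotheses enter only in Corollary~\ref{cor:depth}, where they are stated.

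\section{Model and methods}

\subsection{Monitored random quantum circuits}

We consider an open chain of $N\ge4$ sites, with $N$ even and local dimension $q\ge2$. The circuits of Ref.~\cite{VK} have $q=2$. In layer $t$, independent Haar-random gates act on the bonds $(i,i+1)$ with $i\equiv t \pmod 2$. Each site is then measured in the computational basis with probability $p$, and outcomes follow the Born rule. The gates are drawn afresh for every trajectory, and the initial state is $|0\cdots0\rangle$.

Let $S(\psi)$ be the von Neumann entropy of the left half $A$ of a pure state $\psi$, and let $B$ denote the right half. We write $\psi_t$ for the state after layer $t$, and set $S_t=S(\psi_t)$ and $\mu_t=\E S_t$. Logarithms are natural. The target is $S=S_T$ at the final time $T$. Errors in the density $s=S/(N/2)$ follow on dividing by $N/2$.

For $p>0$ some layer is eventually measured at every site, which erases the past. The law of $\psi_T$ therefore converges as $T\to\infty$ at fixed parity. We call the limit the steady state, and realize it by a circuit started in the infinite past. For $p=0$ the steady state is the Haar measure. Its mean entropy is denoted by $\mu(p)$.

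\subsection{Spacetime windows and predictors}

Fix an even integer $\ell$ with $2\le\ell\le N$, and put
\begin{equation}
n=N\ell .
\end{equation}
The \emph{window} $W$ consists of the gates $U$, the set $M$ of measurement locations and the outcomes $Y$ in layers $T-\ell+1,\dots,T$, across the whole chain. The \emph{record} is $\rec=(M,Y)$, and the \emph{count} is $k=|M|$. Given $p$, the count is binomial with $n$ trials.

A predictor is an integrable function of $W$ or of $\rec$. The networks of Ref.~\cite{VK} receive neither the gates nor $p$, and they are read out on the final time slice. A single-scale network of depth $K$ is thus a function of $\rec$ whenever $\ell\ge K+1$. A hierarchical network with $J$ blocking steps and $K_j$ message-passing layers at level $j$ is a function of $\rec$ whenever $\ell\ge2^J+\sum_j2^jK_j$. Our bounds hold for every width and every choice of trained weights.

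The window acts on $\psi_{T-\ell}$ through a Kraus operator $Q$, the ordered product of its gates and projectors. Its normalized Choi state is
\begin{equation}
|Q\rangle=\frac{\sum_x Q|x\rangle_{\rm out}\otimes|x\rangle_{\rm in}}{\sqrt{\Tr Q^\dagger Q}} .
\end{equation}
Let $e(W)$ be the entanglement entropy of $|Q\rangle$ between the legs in $A$ and the legs in $B$. Only $\ell/2$ gates cross the central bond, and each has operator Schmidt rank at most $q^2$. Hence
\begin{equation}
e(W)\le\ell\log q .\label{eq:e}
\end{equation}

\subsection{Pauli invariance and teleportation}

Let $X$ and $Z$ be the shift and clock operators of one site. A Pauli operator is any of the $q^{2N}$ products $P=\bigotimes_iX^{a_i}Z^{b_i}$. States are identified up to a phase.

\begin{lemma}\label{lem:pauli}
For $t\ge2$, and in the steady state, $P\psi_t$ has the same law as $\psi_t$ for every Pauli operator $P$.
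\end{lemma}

\begin{proof}
It suffices to take $P$ on one site. Replace the last gate $G$ acting on that site by $PG$, which preserves the Haar measure. The site is afterwards only measured, and $P$ permutes the measurement projectors. After relabeling these outcomes, every branch has its original probability and its state is multiplied by $P$. The invariance passes to the steady state.
\end{proof}

\begin{lemma}\label{lem:tele}
Let $T-\ell\ge2$, or work in the steady state. At each rate $p$ there is a random state $\varphi$ with the following properties.

(i) $\varphi$ is independent of $W$, and $S(\varphi)=S_{T-\ell}$.

(ii) Almost surely,
\begin{equation}
\E[S_T\mid W,\varphi]\le S(\varphi)+e(W).\label{eq:tele}
\end{equation}
Moreover, the law of $W$ given $M$ does not depend on $p$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\psi_{T-\ell}$. By Lemma~\ref{lem:pauli} we may write $\psi_{T-\ell}=P\varphi$, where $\varphi\sim\nu$ and $P$ is an independent uniform Pauli operator. Since $P$ is a product of one-site unitaries, $S(\varphi)=S_{T-\ell}$. The joint weight of $(\varphi,U,M,Y,P)$ is $\nu(d\varphi)\,dU\Pr_p(M)\,q^{-2N}\|QP\varphi\|^2$. We factor it as
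\begin{equation}
\nu(d\varphi)\times\Big[dU\,{\Pr}_p(M)\,\frac{\Tr Q^\dagger Q}{q^N}\Big]\times r_P,\label{eq:factor}
\end{equation}
where
\begin{equation}
r_P=\frac{\|QP\varphi\|^2}{q^N\Tr Q^\dagger Q}.
\end{equation}
The identity $\sum_PP|\varphi\rangle\langle\varphi|P^\dagger=q^N\openone$ gives $\sum_Pr_P=1$. The bracket in Eq.~\eqref{eq:factor} is therefore the law of $W$, and $r_P$ is the law of $P$ given $(W,\varphi)$. This proves (i) and the last assertion.

Now prepare $|Q\rangle\otimes|\varphi\rangle$, which has entanglement $e(W)+S(\varphi)$ between the two halves. Measure the input legs of $|Q\rangle$ together with $\varphi$ in the Bell basis $q^{-N/2}\sum_x|x\rangle\otimes P^\dagger|x\rangle$. Outcome $P$ leaves the output legs in the unnormalized state
\begin{equation}
\frac{QP|\varphi\rangle}{\sqrt{q^N\Tr Q^\dagger Q}} .
\end{equation}
It occurs with probability $r_P$, so the output has exactly the law of $\psi_T$ given $(W,\varphi)$. The Bell basis is a product over sites, so each half performs its part of the measurement locally. Local measurements cannot increase the average entanglement of a pure state~\cite{Bennett1996}. This gives Eq.~\eqref{eq:tele}.
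\end{proof}

\subsection{Information in the measurement record}

In the steady state, define $g_p(M)=\E[S\mid M]$ at rate $p$. Part (i) of the next lemma expresses a symmetry that also underlies the replica treatment of Refs.~\cite{Bao2020,Jian2020}.

\begin{lemma}\label{lem:record}
(i) Given $M$, the outcomes $Y$ are independent of $S$. In particular $\E[S\mid\rec]=g_p(M)$.

(ii) Adding one location to $M$ changes $g_p(M)$ by at most $\log q$.
\end{lemma}

\begin{proof}
(i) Cut each worldline in the window at its gates. All measurements on one of the resulting segments have the same outcome. For a measured segment, insert $X$ at its earlier end and $X^{-1}$ at its later end, and shift its outcome by one. The factor $X$ is absorbed into a Haar gate, or into $\psi_{T-\ell}$ by Lemma~\ref{lem:pauli}. The factor $X^{-1}$ is absorbed into the next gate, or omitted if the segment ends at the output. The Born weight and $S$ are unchanged. These shifts act transitively on the possible values of $Y$, so $Y$ is uniform on them and independent of $S$.

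(ii) At a location $v\notin M$, copy the site to an ancilla by $|x\rangle\mapsto|x\rangle|x\rangle$, and run the rest of the circuit. Measuring the ancilla in the computational basis produces the circuit with locations $M\cup\{v\}$. Measuring it in the Fourier basis produces the circuit with locations $M$ and a uniformly random power of $Z$ inserted at $v$. That operator is absorbed into the next gate or acts on one output site, so it does not affect the law of $S$.

Fix the input state, the gates and all other outcomes. Let $\rho$ be the final state of $A$ before the ancilla is measured. Either measurement decomposes it as $\rho=\sum_{j=1}^qw_j\rho_j$. The standard bounds on the entropy $H$ of a mixture give
\begin{equation}
H(\rho)-\log q\le\sum_jw_jH(\rho_j)\le H(\rho).
\end{equation}
After averaging, $g_p(M)$ and $g_p(M\cup\{v\})$ lie in the same interval of length $\log q$.
\end{proof}

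\section{Results}

We begin with predictors that see the entire window, and compare them with predictors that see an unrelated trajectory. We next restrict to the record and compute the optimal mean-square error, which is the loss used in Ref.~\cite{VK}. We then study how the error depends on $\ell$. Lastly we identify the part of the error that only knowledge of the gates can remove.

\subsection{Baseline accuracy and the shuffle inequality}

Let $W'$ be the window of an independent trajectory with the same rate $p$.

\begin{theorem}\label{thm:shuffle}
In the steady state, for all $p\in[0,1]$ and every predictor $f$, which may depend on $p$,
\begin{equation}
\E|S-f(W)|\ \ge\ \E|S-f(W')|-2\ell\log q .\label{eq:shuffle}
\end{equation}
In addition, $\E[S\mid W]\le\mu(p)+\ell\log q$ almost surely, and
\begin{equation}
\E\big|\E[S\mid W]-\mu(p)\big|\le2\ell\log q .\label{eq:L1}
\end{equation}
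In Eqs.~\eqref{eq:shuffle} and \eqref{eq:L1}, $\ell\log q$ may be replaced by $\E\,e(W)$.
\end{theorem}

\begin{proof}
Write $f=f(W)$, $e=e(W)$ and $x_+=\max(x,0)$. The function $x\mapsto(f-x)_+$ is convex, nonincreasing and $1$-Lipschitz. Jensen's inequality given $(W,\varphi)$ and Eq.~\eqref{eq:tele} yield
\begin{align}
\E(f-S_T)_+&\ge\E(f-S_{T-\ell}-e)_+\nonumber\\
&\ge\E(f-S_{T-\ell})_+-\E e .
\end{align}
Using $|x|=x+2(-x)_+$ we obtain
\begin{equation}
\E|S_T-f|\ge\E|S_{T-\ell}-f|-2\E e-(\mu_{T-\ell}-\mu_T).\label{eq:finiteT}
\end{equation}
In the steady state the last term vanishes, because $\ell$ is even. By Lemma~\ref{lem:tele}(i), the pair $(S_{T-\ell},W)$ then has the same law as $(S,W')$. With Eq.~\eqref{eq:e} this proves Eq.~\eqref{eq:shuffle}.

Averaging Eq.~\eqref{eq:tele} over $\varphi$ gives $\E[S\mid W]-\mu(p)\le e$. The left side has mean zero, so its mean absolute value is twice the mean of its positive part. This proves Eq.~\eqref{eq:L1}.
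\end{proof}

Equation~\eqref{eq:finiteT} holds at any finite depth $T\ge\ell+2$, and its last term only strengthens the bound while the mean entropy is growing.

The theorem fixes the optimal error at a known rate. Let $\sigma_N(p)=\min_c\E|S-c|$ be the error of the best constant. Since $W'$ is independent of $S$,
\begin{equation}
\sigma_N(p)-2\ell\log q\le\inf_f\E|S-f(W)|\le\sigma_N(p).\label{eq:const}
\end{equation}
In terms of the density $s$, no predictor improves on a constant by more than $4\ell\log q/N$, even if it is given the gates. Halving the error of the constant requires $\ell\ge\sigma_N/(4\log q)$. The directed-polymer description of the volume-law phase, which is supported by Clifford numerics, predicts $\sigma_N\sim N^{1/3}$~\cite{LiVijayFisher,Park2026}. If that holds, a window with $\ell\ll N^{1/3}$ removes a vanishing fraction of the error.

\subsection{Optimal mean-square error}

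We now draw $p$ from an arbitrary prior and hide it from the predictor, as happens when a network is trained on a mixture of rates. Expectations include the prior, and the circuit is in its steady state. The optimal error is
\begin{equation}
\risk_\ell=\inf_f\E\big(S-f(\rec)\big)^2 .
\end{equation}
Define the \emph{counting predictor} and two variances by
\begin{gather}
m_\ell(k)=\E[\mu(p)\mid k],\\
V=\E\Var(S\mid p),\qquad B_n=\E\Var(\mu(p)\mid k).
\end{gather}
The term $V$ does not depend on $\ell$. The term $B_n$ is the least mean-square error with which $\mu(p)$ can be estimated from $n$ tosses of a coin of bias $p$.

\begin{theorem}\label{thm:risk}
Let $\delta_\ell=3\ell\sqrt{n\log n}\,(\log q)^2$. For every prior,
\begin{gather}
0\le\E\big(S-m_\ell(k)\big)^2-\risk_\ell\le\delta_\ell,\label{eq:count}\\
\big|\risk_\ell-V-B_n\big|\le2\sqrt{B_n\delta_\ell}+\delta_\ell .\label{eq:law}
\end{gather}
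\end{theorem}

\begin{proof}
Put $D=g_p(M)-\mu(p)$, $c=\log q$ and $a=\ell c$. We first show that $\E[D^2\mid p]\le\delta_\ell$, working at fixed $p$. Let $D_\pm=(\pm D)_+$. By Theorem~\ref{thm:shuffle}, $D\le a$. Since $\E D=0$, it follows that $\E D_-=\E D_+\le a$ and $\E D_+^2\le a^2$.

By Lemma~\ref{lem:record}(ii), $D$ is a function of $n$ independent bits, each of which changes it by at most $c$. McDiarmid's inequality~\cite{McDiarmid} gives $\Pr(D_->u)\le e^{-2u^2/(nc^2)}$. Splitting the integral $\E D_-^2=\int_0^\infty2u\Pr(D_->u)\,du$ at $\lambda$, we find
\begin{equation}
\E D_-^2\le2\lambda a+\tfrac12nc^2e^{-2\lambda^2/(nc^2)} .
\end{equation}
The choice $\lambda=c\sqrt{(n\log n)/2}$ yields
\begin{equation}
\E D^2\le c^2\big(\ell^2+\ell\sqrt{2n\log n}+\tfrac12\big)\le\delta_\ell,
\end{equation}
where we used $\ell\le\sqrt n$ and $n\ge8$.

Now include the prior, and write $\|\cdot\|$ for the $L^2$ norm. By Lemma~\ref{lem:tele}, the likelihood of $\rec$ depends on $p$ only through the factor $p^k(1-p)^{n-k}$. Hence $\E[\mu(p)\mid\rec]=m_\ell(k)$. By Lemma~\ref{lem:record}(i), $\E[S\mid\rec,p]=\mu(p)+D$. The optimal predictor is therefore
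\begin{equation}
\E[S\mid\rec]=m_\ell(k)+\E[D\mid\rec].\label{eq:bayes}
\end{equation}
The excess error of $m_\ell$ is $\|\E[D\mid\rec]\|^2\le\|D\|^2\le\delta_\ell$, which is Eq.~\eqref{eq:count}.

By orthogonality, $\risk_\ell=V-\|D\|^2+x^2$, where $x$ is the distance from $\mu(p)+D$ to the space of functions of $\rec$. The distance from $\mu(p)$ to that space is $\sqrt{B_n}$, so $|x-\sqrt{B_n}|\le\|D\|$. Squaring gives Eq.~\eqref{eq:law}.
\end{proof}

Thus no network with range $\ell$ improves on counting by more than $\delta_\ell$. In terms of $s$ and at fixed $\ell$, this is a mean-square gain of $O(N^{-3/2}\sqrt{\log N})$. Up to the remainder, the optimal error depends on the window only through the number $n$ of sampled locations. This gives a mechanism by which well-trained networks of different architectures perform alike at equal range.

\subsection{Depth dependence of the optimal error}

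The next theorem bounds how fast the error can fall with $\ell$. It applies to predictors that see the gates but are not told $p$. Write $\mathrm{err}(p)=\E|S-f(W)|$ for the steady-state error at rate $p$. This is also a lower bound on the root-mean-square error.

\begin{theorem}\label{thm:minimax}
For every predictor $f(W)$,
\begin{equation}
\sup_{0\le p\le1}\mathrm{err}(p)\ge\Big(\frac1{36}\sqrt{\frac N\ell}-1\Big)\log q .\label{eq:mm1}
\end{equation}
For any rates $p_0<p_1$,
\begin{equation}
\sup_{p_0\le p\le p_1}\mathrm{err}(p)\ge\frac{|\mu(p_0)-\mu(p_1)|}{16\sqrt{N\ell}}-2\ell\log q .\label{eq:mm2}
\end{equation}
\end{theorem}

\begin{proof}
Equation~\eqref{eq:mm1} is proved in Appendix~\ref{app:cut}. For Eq.~\eqref{eq:mm2} we use Le Cam's two-point method. Write $p=\sin^2\theta$ with $0\le\theta\le\pi/2$. Divide $[p_0,p_1]$ into at most $\lceil\pi\sqrt n\rceil\le4\sqrt n$ intervals, each of length at most $1/(2\sqrt n)$ in $\theta$. The endpoints $p,p'$ of one of them satisfy
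\begin{equation}
|\mu(p)-\mu(p')|\ge\frac{|\mu(p_0)-\mu(p_1)|}{4\sqrt n}.
\end{equation}
The laws of $M$ at these two rates have Bhattacharyya coefficient $\cos^n(\theta-\theta')$. Their total variation distance is therefore at most $[1-\cos^{2n}(\theta-\theta')]^{1/2}\le1/2$. By Lemma~\ref{lem:tele}, the same holds for the laws of $W$. The triangle inequality on the common part of these laws gives
\begin{equation}
\E_p|\mu(p)-f|+\E_{p'}|\mu(p')-f|\ge\tfrac12|\mu(p)-\mu(p')| .
\end{equation}
Finally, Eq.~\eqref{eq:shuffle} and Jensen's inequality give $\mathrm{err}(p)\ge\E_p|\mu(p)-f|-2\ell\log q$, and likewise at $p'$.
\end{proof}

By Eq.~\eqref{eq:mm1}, the worst-case error in $s$ is at least of order $(N\ell)^{-1/2}$ for $\ell\ll N$. Reconstructing $S$ to bounded error at all rates requires a depth proportional to $N$. That bound comes from very small rates. Equation~\eqref{eq:mm2} gives the same order, for $\ell\ll N^{1/3}$, on every interval across which $\mu$ changes extensively.

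We can also show that depth does help, and that counting captures the gain. Take the uniform prior on $[0,1]$, and set
\begin{equation}
\Gamma=\int_0^1(1-2p)\,\mu(p)\,dp .
\end{equation}

\begin{corollary}\label{cor:depth}
For the uniform prior, $B_n\ge6\Gamma^2/(n+2)$. Suppose that there is a volume-law phase, meaning that $\mu(p)\ge s_0N$ on a fixed interval of rates for some $s_0>0$ and all large $N$. Then $\Gamma\ge cN$ for some $c>0$ and all large $N$. If also $N\to\infty$ with $\ell^5\log N=o(N)$, then
\begin{gather}
\risk_\ell=V+(1+o(1))B_n,\label{eq:asym}\\
\E(S-m_{2\ell})^2\le\risk_\ell-(3-o(1))\frac{\Gamma^2}{N\ell},\label{eq:beat}
\end{gather}
where $m_{2\ell}$ is the counting predictor for the last $2\ell$ layers. If, in addition, $\mu/N$ is Lipschitz in $\theta=\arcsin\sqrt p$ uniformly in $N$, then $\risk_\ell-V=\Theta(N/\ell)$.
\end{corollary}

\begin{proof}
Let $\bar p=\E[p\mid\rec]=(k+1)/(n+2)$. Then $\E[\bar p\mid p]=p+(1-2p)/(n+2)$ and $\|p-\bar p\|^2=1/[6(n+2)]$. Since $p-\bar p$ is orthogonal to every function of $\rec$,
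\begin{equation}
\E[(\mu-m_\ell)(p-\bar p)]=\E[\mu\,(p-\bar p)]=-\frac{\Gamma}{n+2}.
\end{equation}
The Cauchy--Schwarz inequality gives the bound on $B_n$.

For each $p>1/2$, $\mu(p)$ is bounded in $N$ by Proposition~\ref{prop:gates} below. By dominated convergence, these rates contribute $o(N)$ to $\Gamma$. The integrand is nonnegative for $p\le1/2$, so a volume-law phase gives $\Gamma\ge cN$. The condition on $\ell$ gives $\delta_\ell,\delta_{2\ell}=o(N/\ell)$. Equation~\eqref{eq:asym} now follows from Eq.~\eqref{eq:law}.

Let $\rec_2$ be the record of the last $2\ell$ layers. Put $\xi=\E[p\mid\rec_2]-\bar p$ and $\kappa=1/(n+2)-1/(2n+2)$. The same computation gives $\|\xi\|^2=\kappa/6$ and $\E[(m_{2\ell}-m_\ell)\xi]=\E[\mu\xi]=-\kappa\Gamma$. Hence $\|m_{2\ell}-m_\ell\|^2\ge6\kappa\Gamma^2$. By Eq.~\eqref{eq:bayes},
\begin{align}
\sqrt{\risk_\ell-\risk_{2\ell}}&=\big\|\E[S\mid\rec_2]-\E[S\mid\rec]\big\|\nonumber\\
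&\ge\sqrt{6\kappa}\,\Gamma-\sqrt{\delta_\ell}-\sqrt{\delta_{2\ell}} .
\end{align}
Since $\kappa\sim1/(2n)$, this and Eq.~\eqref{eq:count} at depth $2\ell$ prove Eq.~\eqref{eq:beat}.

For the last claim let $k/n=\sin^2\hat\theta$. Then $\sin(\hat\theta-\theta)\sin(\hat\theta+\theta)=k/n-p$, and $\sin^2(\hat\theta+\theta)\ge p(1-p)$. Hence $\E(\hat\theta-\theta)^2\le(\pi^2/4)\,\E\sin^2(\hat\theta-\theta)\le\pi^2/(4n)$. Estimating $\mu(p)$ by $\mu(k/n)$ gives $B_n=O(N^2/n)$.
\end{proof}

By Eq.~\eqref{eq:beat}, counting measurements in $2\ell$ layers outperforms every network restricted to the record of $\ell$ layers. The margin is of order $N/\ell$, and the counting predictor needs no message passing.

The hypotheses of the corollary can be dispensed with in the minimal-cut model, which describes the Hartley entropy and the limit $q\to\infty$~\cite{Skinner2019,Bao2020,Jian2020}. There the target is the least number $\tau$ of unmeasured wires on a cut separating the two halves of the output.

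\begin{proposition}\label{prop:cut}
Replace $S$ by $\tau$. Let the prior have a smooth density, with finite Fisher information and compact support in $(0,1/2)$. Then Theorem~\ref{thm:risk} holds with $\log q$ replaced by $1$, and $V=O(N)$. If $N\to\infty$ with $\ell^5\log N=o(N)$, then $\risk_\ell-V=\Theta(N/\ell)$.
\end{proposition}

The proof is in Appendix~\ref{app:cut}. In this case the optimal root-mean-square error $\varepsilon$ of the density satisfies
\begin{equation}
\varepsilon^2=\frac{4V}{N^2}+\Theta\Big(\frac1{N\ell}\Big),\label{eq:eps}
\end{equation}
and the same holds for qubits under the hypotheses of Corollary~\ref{cor:depth}. A curve $\varepsilon^2=a+b/\ell$ has a local exponent $-d\log\varepsilon/d\log\ell$ between $0$ and $1/2$. The value $0.35$ of Ref.~\cite{VK} lies in this range. This is only a consistency check, because our remainder is not small at $N=14$.

\subsection{Error floor and the role of the gates}

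A power law cannot persist to arbitrarily large depth at any fixed $N$ and $0<p<1$. Let $v_q>0$ be the variance of the entanglement entropy of a Haar-random state of two sites. For qubits, $v_2=13/36-\pi^2/30$~\cite{Wei2017}.

\begin{proposition}\label{prop:floor}
Let $T\ge3$, or work in the steady state. Any predictor based on $p$ and the record of \emph{all} layers has mean-square error at least $p^2(1-p)^6v_q$.
\end{proposition}

\begin{proof}
Let $G$ be the last gate on the central bond. It lies in layer $T-1$ or $T$. Consider the event that both its inputs have just been measured, and that no measurement occurs in its forward light cone. This cone contains at most six locations, so the event has probability at least $p^2(1-p)^6$.

On this event, $G$ acts on a basis state that is disentangled from the rest of the chain. Its output is Haar random and independent of the record and of the remaining state. Later gates act within $A$ or within $B$. Hence $S$ is the entropy of this two-site state plus an independent term, and its variance given the record is at least $v_q$.
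\end{proof}

The floor is due to the unknown gates. At high measurement rates, supplying them as input features removes it.

\begin{proposition}\label{prop:gates}
For $p>1/2$ there are constants $C,\gamma>0$, independent of $N$ and $\ell$, such that $\mu(p)\le C$ and an explicit predictor $f(W)$ has steady-state error $\E(S-f(W))^2\le Ce^{-\gamma\ell}$.
\end{proposition}

This follows from the percolation picture of Ref.~\cite{Skinner2019}; see Appendix~\ref{app:perc}. It is compatible with Eq.~\eqref{eq:const}, since $\sigma_N$ is bounded at these rates.

\section{Summary}

We have determined how well the half-chain entropy of a monitored Haar circuit can be predicted from its last $\ell$ layers. At a known rate, the best predictor improves on a constant by at most $2\ell\log q$ in mean absolute error. At an unknown rate, the optimal mean-square error from the record is $V+B_{N\ell}$ up to an explicit remainder, and counting measurements attains it to the same accuracy. The worst-case error in the entropy density cannot fall faster than $(N\ell)^{-1/2}$ until $\ell$ is of order $N$.

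These results support the observation of Ref.~\cite{VK} that accuracy is controlled by the accessible scale, and they change its interpretation at large $N$. The leading gain from depth comes from estimating $p$, rather than from resolving the entanglement of the particular trajectory. The statement can be tested on a trained network by permuting its inputs among trajectories of equal rate and comparing with Eq.~\eqref{eq:shuffle}.

Several questions remain. For qubits we have not proved the volume-law and regularity hypotheses of Corollary~\ref{cor:depth}, nor determined how $V$ grows with $N$. We do not know whether the remainder $\delta_\ell$ can be made independent of $N$. Our window bounds do not cover networks that pool over all times, or ensembles in which one set of gates is reused in every run. Such networks and ensembles are natural places to look for trajectory-specific information in the volume-law phase.

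\appendix

\section{Minimal cuts}\label{app:cut}

The wire $(i,t)$ is the piece of worldline $i$ between gate layers $t$ and $t+1$. It carries the possible measurement of layer $t$. The faces of the circuit diagram are the pairs $(b,t)$ with $0\le b\le N$ and $b\not\equiv t\pmod2$. Each wire $(i,t)$ separates two faces, one in column $i-1$ and one in column $i$, at heights $t$ and $t+1$ in some order. Faces and wires thus form the vertices and edges of a piece of a rotated square lattice.

A \emph{cut} is a path in this lattice from the top face of column $N/2$ to column $0$ or $N$. Its cost is the number of unmeasured wires it crosses, and $\tau$ is the least cost. A measured wire carries a rank-one projector. The Schmidt rank of the output is therefore at most $q^\tau$, and $S\le\tau\log q$~\cite{Skinner2019}. Every cut has at least $N/2$ edges. A cut that moves right at every step has exactly $N/2$, so $\tau\le N/2$.

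\begin{proof}[Proof of Eq.~\eqref{eq:mm1}]
We compare the rates $0$ and $p=1/(2n)$. At rate $0$ the state is Haar random. With $d=q^{N/2}$, its mean purity is $2d/(d^2+1)$~\cite{Lubkin1978}. Hence $\mu(0)\ge(N/2)\log q-\log2$.

At rate $p$, the event $F=\{M=\emptyset\}$ has probability at least $1/2$. Given $F$, the window consists of Haar gates only, so $f(W)$ has the same law as at rate $0$. Call its mean $\bar f$. Then $\mathrm{err}(0)\ge\mu(0)-\bar f$ and $2\,\mathrm{err}(p)\ge\bar f-\E_p[S\mid F]$. Adding,
\begin{equation}
\mathrm{err}(0)+2\,\mathrm{err}(p)\ge\mu(0)-\E_p[S\mid F].\label{eq:two}
\end{equation}

Let $w=2\lceil\sqrt n\rceil$, so that $2\ell\le w\le3\sqrt n$. Put
\begin{equation}
J=\Big\lfloor\frac{N/2-\ell-w}{w}\Big\rfloor\ge\frac16\sqrt{\frac N\ell}-\frac52 .
\end{equation}
If $J<0$, the right side of Eq.~\eqref{eq:mm1} is negative. Otherwise we build a cut that moves right at every step. It first descends for $\ell+w$ steps. It then crosses $J$ blocks of width $w$, leaving each at the height at which it entered, and finally continues to column $N$.

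The paths available in one block cover a diamond with at least $w^2/2\ge2n$ wires, all earlier than the window. Given $F$, the diamond contains a measured wire with probability at least $1-e^{-1}>1/2$. When it does, we route the cut through that wire. Hence $\E_p[S\mid F]\le(N-J)(\log q)/2$. The right side of Eq.~\eqref{eq:two} is therefore at least $(J/2-1)\log q$. Dividing by $3$ gives Eq.~\eqref{eq:mm1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Changing one wire changes $\tau$ by at most $1$. A zigzag of $\ell$ steps joins the top central faces at times $T$ and $T-\ell$. Thus $\tau_T\le\tau_{T-\ell}+\ell$, and $\tau_{T-\ell}$ is independent of $M$. Also $\tau$ depends on the locations only. The proof of Theorem~\ref{thm:risk} therefore applies with $c=1$.

Let the prior be supported in $[p_0,p_1]\subset(0,1/2)$, and now write $\mu(p)=\E_p\tau$. We use Kesten's estimate~\cite[Prop.~5.8]{Kesten1986}. Suppose that the edges of $\mathbb Z^2$ independently have cost $0$ with probability $p<1/2$, and cost $1$ otherwise. Then there are $\alpha,C,\gamma>0$ such that, with probability at least $1-Ce^{-\gamma r}$, every self-avoiding path from the origin with at least $r$ edges costs at least $\alpha r$. By monotonicity, the constants for $p_1$ serve for all $p\le p_1$.

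Choose a self-avoiding minimal cut $\Pi$ by a fixed rule. Taking $r=N/2$ gives $\mu(p)\ge c_1N$ for large $N$. Since $\tau\le N/2$, taking $r>N/(2\alpha)$ gives $\E|\Pi|\le c_2N$. Resampling a wire can increase $\tau$ only if that wire is on $\Pi$, and then by at most $1$. The Efron--Stein inequality gives $V\le c_2N$.

For $p<p'$ in $[p_0,p_1]$, couple the two configurations monotonically. Each unmeasured wire at rate $p$ is measured at rate $p'$ with probability $(p'-p)/(1-p)$. Each measured wire at rate $p'$ is unmeasured at rate $p$ with probability $(p'-p)/p'$. Evaluating the minimal cut of each configuration in the other gives
\begin{equation}
c_1N\le\frac{\mu(p)-\mu(p')}{p'-p}\le\frac{c_2N}{p_0}.
\end{equation}
It follows that $B_n=\Theta(N^2)\,\E\Var(p\mid k)$. The estimator $k/n$ shows that $\E\Var(p\mid k)\le1/(4n)$. The van Trees inequality~\cite{GillLevit} gives
\begin{equation}
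\E\Var(p\mid k)\ge\Big(n\,\E\frac1{p(1-p)}+I\Big)^{-1},
\end{equation}
where $I$ is the Fisher information of the prior. Hence $B_n=\Theta(N/\ell)$. Since $\delta_\ell=o(N/\ell)$, Eq.~\eqref{eq:law} completes the proof.
\end{proof}

\section{Reconstruction at high measurement rates}\label{app:perc}

\begin{proof}[Proof of Proposition~\ref{prop:gates}]
Place identity gates on idle boundary sites. Regard gates as vertices and unmeasured wires as open edges. This is bond percolation on part of the square lattice, with density $1-p<1/2$. The cluster of a given vertex therefore reaches distance $r$ with probability at most $C_0e^{-\gamma_0r}$~\cite{Grimmett}.

Given the outcomes, the final state is a tensor product over the clusters that reach layer $T$. Thus $S$ is the sum of their entropies. Each term is determined by the gates of the cluster and the outcomes on adjacent wires. It is at most $2\log q$ times the number of gates of the cluster on the central bond. A central gate in layer $T-j$ is connected to layer $T$ with probability at most $C_0e^{-\gamma_0j}$. Summing over $j$ bounds $\mu(p)$.

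Let $f(W)$ be the sum of the entropies of those clusters that lie entirely in layers later than $T-\ell+1$. It can be computed from $W$. Let $E_j$ be the event that a central gate in layer $T-j$ is connected both to layer $T$ and to layer $T-\ell+1$. Then
\begin{equation}
0\le S-f(W)\le2\log q\sum_{j\ge0}\mathbf 1_{E_j}.
\end{equation}
On $E_j$ the cluster of that gate reaches distance at least $\max\{j,(\ell-1)/2\}$. Minkowski's inequality gives
\begin{equation}
\|S-f\|\le2\sqrt{C_0}\,\log q\sum_{j\ge0}e^{-\gamma_0\max\{j,(\ell-1)/2\}/2},
\end{equation}
which decays exponentially in $\ell$.
\end{proof}

\end{document}
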